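# Floquet spectrum of splay states for velocity fields and pulses of arbitrary smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Floquet spectrum of the splay state of $N$ globally pulse-coupled rotators, without assuming weak coupling and with error bounds that are uniform in the wave number. Let the pulses obey an equation of order $L$, and let the velocity field first differ between reset and threshold in its $M$th derivative. The short-wavelength exponents then equal $N^{-p}$ times an explicit profile, where $p$ is the even number among $L+M$ and $L+M+1$. This gives the $1/N^4$ spectrum of continuous fields in closed form. It also shows that, for continuous pulses and apart from degenerate cases, mean-field theory decides the stability of all large networks. Outside this setting mean-field theory can fail: a mean-field stable state can be unstable for every large $N$, or stable for odd and unstable for even $N$. For analytic periodic fields the exponents are exponentially small, but for almost every trigonometric polynomial of degree at least two none of them vanishes.

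## I. INTRODUCTION

Large populations of oscillators are usually described through a density of phases. The description is reliable only if the states that it predicts to be stable are also stable in a large finite population. This is a delicate matter for identical oscillators, because the mean-field eigenvalues approach the imaginary axis and small finite-size corrections may push them across it.

The simplest test case is the splay state, in which $N$ pulse-coupled rotators fire in turn at equal intervals. Abbott and van Vreeswijk derived its mean-field eigenvalue equation [1]. Zillmer *et al.* showed that finite networks also have short-wavelength (SW) modes, which that equation does not describe [2].

Calamai, Politi and Torcini computed the SW exponents of leaky integrate-and-fire neurons with $\alpha$-pulses [3]. From numerical data they conjectured a $1/N^2$ law, with the sign of $F(1)-F(0)$, for a general velocity field $F$. They also observed a $1/N^4$ law for continuous fields, bands for fields with an intermediate jump, and numerically vanishing exponents for fields with several harmonics. They asked whether these zeros are exact, as they are for a single harmonic [4].

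Two later papers are closest to the present one. Olmi, Politi and Torcini derived the $1/N^2$ law for $\alpha$-pulses and $F(1)\neq F(0)$, by an expansion in $1/N$ that breaks down at small wave numbers [5]. The same authors then obtained the decay of the mean-field eigenvalues for general pulses at weak coupling [6]. There, finite networks outside the setting of Ref. [5] were studied numerically. Their spectra were found to agree with the mean-field picture and, for analytic fields, to decay roughly exponentially with the mode number.

Here we derive the finite-$N$ spectrum for pulses of every order $L\ge1$ and for a mismatch of $F$ in any derivative. The method rests on an adiabatic invariant of the linearized dynamics, which reduces the problem to the points where $F$ is not smooth. The remainder is controlled in the whole range between long and short wavelengths, so we obtain a stability criterion for the entire network. We also find two situations in which mean-field theory gives the wrong answer however large $N$ is: exponential pulses, and fields with an intermediate jump. Finally, we show that exact zeros are generically absent for fields with several harmonics.

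Section II introduces the model and constructs the splay state. Section III derives the spectrum and the stability criterion for fields that are smooth between reset and threshold (Results 1 and 2). Section IV treats intermediate discontinuities and analytic fields (Results 3 and 4). Section V lists what remains open.

## II. THE MODEL

The network obeys

$$\dot x_i=F(x_i)+gE(t),\qquad \prod_{l=1}^{L}\Big(\frac{d}{dt}+\alpha_l\Big)E=\frac KN\sum_n\delta(t-t_n). \tag{1}$$

At each time $t_n$ one rotator reaches $x=1$ and is reset to $0$. We assume $\alpha_l>0$ and put $K=\prod_l\alpha_l$ and $\beta=\sum_l\alpha_l$. A single pulse is $s(t)/N$, where $s$ has Laplace transform

$$\hat s(z)=\frac{K}{\prod_l(z+\alpha_l)}=Kz^{-L}\big[1-\beta/z+O(z^{-2})\big]. \tag{2}$$

Exponential pulses have $L=1$. The $\alpha$-pulses have $L=2$ and $\alpha_1=\alpha_2=\alpha$.

The coupling $g<1$ may have either sign. The field $F$ is positive and $C^\infty$ on $[0,1]$. For $L\ge2$ we also allow finitely many interior *breakpoints*, with $F$ positive and $C^\infty$ up to both ends of each subinterval.

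By monotonicity there is a unique $T_0>0$ with $T_0F+g>0$ and $\int_0^1dx/(T_0F+g)=1$. Unless stated otherwise, we measure time in units of $T_0$. Following Ref. [1], we introduce the phase $\theta=\int_0^x dx'/(F+g)\in[0,1]$, which satisfies

$$\dot\theta=v(\theta,t):=1+Z(\theta)\,\varepsilon(t),\qquad Z=\frac{g}{F+g}<1,\qquad \varepsilon=E-1. \tag{3}$$

Conversely, every $Z$ with $0<Z<1$ comes from an excitatory network (1): take $1/g=\int_0^1d\theta/Z$, $dx=g\,d\theta/Z$ and $F=g(1/Z-1)$.

Throughout, $N$ is large. Constants, including those in $O(\cdot)$, depend on the model but not on $N$ or on the mode number $k$.

### A. Event-driven map

The event-driven map takes the state just after one spike to the state just after the next, with the rotators relabelled cyclically [2,3]. A splay state of period $T$ is a fixed point with interspike interval $\tau=T/N$. Its Floquet multipliers $\mu$ are the eigenvalues of the linearized map.

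Without breakpoints, the map is smooth near this fixed point. With breakpoints, it is $C^1$ in the coordinates $\int_0^{\theta_i}d\theta/(1+Z\varepsilon)$. In these coordinates the vector field is continuous and piecewise smooth, and the breakpoints are crossed transversally. In both cases, therefore, multipliers off the unit circle decide local stability.

Fix $0<\delta<\min(1,\alpha_1,\dots,\alpha_L)$ and write $\mu=e^{z\tau}$, with $\operatorname{Re}z\ge-\delta$ and $|\operatorname{Im}z|\le3\pi/2\tau$. By Poisson summation,

$$S(t):=\frac1N\sum_{n\in\mathbb Z}\mu^ns(t-n\tau)=\frac1T\sum_{m\in\mathbb Z}\hat s(z_m)e^{z_mt},\qquad z_m=z+\frac{2\pi im}{\tau}. \tag{4}$$

Note that $S(t+\tau)=\mu S(t)$. At $z=0$, $S$ is the field $E$ of a regular spike train. Uniformly in $z$, and for $T$ near 1,

$$S(t)=e^{zt}\big[\hat s(z)/T+O(N^{-L})\big]. \tag{5}$$

For $L\ge2$ this follows from $|z_m|\ge\pi|m|/2\tau$. For $L=1$ it follows from

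$$S(t)=\frac{\alpha}{N}\,\frac{e^{-\alpha t}}{1-e^{-(z+\alpha)\tau}},\qquad0\le t<\tau. \tag{6}$$

For $L=1$ we take functions of time to be right-continuous, and we sum series over $m$ symmetrically.

To construct the splay state, drive one rotator with a regular train of trial period $T$ near 1. Write $\varepsilon=\bar\varepsilon+\tilde\varepsilon$ with $\bar\varepsilon=1/T-1$. The part $\tilde\varepsilon$ is $\tau$-periodic, has zero mean and is $O(N^{-L})$, so its primitive is $O(N^{-L-1})$.

Divide Eq. (3) by $1+Z\bar\varepsilon$ and integrate in time. The term containing $\tilde\varepsilon$ can be integrated by parts, since $Z(\theta(t))$ has bounded variation. The time from reset to threshold is therefore

$$\int_0^1\frac{d\theta}{1+Z\bar\varepsilon}+O(N^{-L-1})=1+(T-1)\int_0^1Z\,d\theta+O\big((T-1)^2+N^{-L-1}\big).$$

Since $\int Z<1$, this equals $T$ for some $T$ in a small fixed neighbourhood of 1. Every such solution satisfies

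$$T=1+O(N^{-L-1}),\qquad\theta(t)=t+O(N^{-L-1}),\qquad\varepsilon=O(N^{-L}). \tag{7}$$

We show below that it is unique, and we call it the splay state.

## III. SMOOTH VELOCITY FIELDS

Section III A and the construction of the invariant in Sec. III B 1 allow breakpoints, for later use. The rest of this section assumes that there are none.

### A. Linear stability

We perturb the firing times, as is done in Refs. [7,8]. The shifts $\delta t_n=\mu^n$ change the field by $-\dot S$. The rotator that is reset at $t=0$ then obeys $\delta\dot\theta=Z'\varepsilon\,\delta\theta-Z\dot S$. Let $u=-\delta\theta/v$ be its time lag, and put $y=vu-ZS$. Then

$$\dot y=Z'(\theta(t))\,(\varepsilon y-S),\qquad u(0)=1. \tag{8}$$

The variable $y$ is continuous at the spikes, and $u$ is continuous at the breakpoints. The perturbation is self-consistent if the lag at the threshold equals $\delta t_N$, that is, if

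$$D_N(z):=e^{zT}-u(T)=0. \tag{9}$$

The root $z=0$ describes a time translation.

The multipliers with $|\mu|\ge e^{-\delta\tau}$ are exactly the zeros of $D_N/(\mu-1)$. To see this, suppose that an eigenvector leaves the interspike intervals unchanged. Its field component then decays faster than $e^{-\delta t}$, so it vanishes. Its phase components vanish after $N$ resets, so the vector is zero. Hence every eigenvector has $\delta t_n\propto(\mu^n-1)/(\mu-1)$, read as $n$ when $\mu=1$. Conversely, every self-consistent sequence of this form defines an eigenvector.

Gronwall's inequality, applied to Eq. (8) with the help of Eq. (5), gives

$$u(t)-1=O\big(|e^{zT}|\,[(1+|z|)^{-L}+N^{-L}]\big),\qquad0\le t\le T. \tag{10}$$

Thus $e^{-zT}D_N$ is close to $1-e^{-zT}$ when $|z|$ is large. By Rouché's theorem there is a $k_0$, independent of $N$, such that each disc $|zT-2\pi ik|\le\delta/2$ with $k_0\le k\le N/2$ contains exactly one zero. We write the corresponding multiplier as

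$$\mu_k=e^{i\varphi_k}e^{(\lambda_k+i\omega_k)\tau},\qquad\varphi_k=\frac{2\pi k}N,\qquad\Lambda_k:=T(\lambda_k+i\omega_k)=O(k^{-L}). \tag{11}$$

Apart from these multipliers and their conjugates, all the others with $|\mu|\ge e^{-\delta\tau}$ have $z$ in a bounded region that does not depend on $N$. For bounded $z$ we have $\varepsilon\to0$ and $S\to\hat s(z)e^{zt}$ uniformly, and Eq. (8) tends to $\dot u=Z\dot S$. Hence

$$D_N(z)\longrightarrow D_\infty(z)=e^z-1-z\hat s(z)\int_0^1Z(\theta)e^{z\theta}d\theta \tag{12}$$

locally uniformly. The equation $D_\infty=0$ is that of Ref. [1]. We call the network *mean-field stable* if all zeros of $D_\infty(z)/z$ have negative real part, and *mean-field unstable* if one has positive real part.

A change of the trial period corresponds to $\delta t_n\propto n$. At a splay state, the phase reached at time $T$ therefore has $T$-derivative $vD_N'(0)/T$, which tends to $1-\int Z>0$. So $\theta(T)-1$ increases through each of its zeros. The solution (7) is thus unique and nondegenerate.

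### B. Analytical results

#### 1. An adiabatic invariant

Let $z$ lie in the $k$th disc. Then $\varepsilon$, $S$ and $u-1$ are all $O(k^{-L})$. We remove the fast oscillations from Eq. (8) by a version of higher-order averaging [9], with $1/k$ as the small parameter.

For a $\tau$-periodic function $f$, let $\langle f\rangle$ be its mean and $If$ the zero-mean primitive of $f-\langle f\rangle$. For a function with $f(t+\tau)=\mu f(t)$, let

$$I_\mu f(t)=\frac1{\mu-1}\int_t^{t+\tau}f(t')\,dt',$$

which is a primitive with the same shift property. Since $|\mu-1|\ge ck/N$, both operators have norm $O(1/k)$ in the supremum norm on $[0,T]$.

Assign to the monomial $Z^{(j_1)}\cdots Z^{(j_r)}$ the *weight* $rL+j_1+\dots+j_r$. Consider polynomials in $Z,Z',Z'',\dots$ with time-dependent coefficients. We call such a polynomial *graded* if the coefficient of each monomial of weight $w$ is $O(k^{-w})$. Products of graded polynomials are graded. The operators

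$$\mathcal Kf=-Z\langle\varepsilon f\rangle-\partial_\theta I(vf),\qquad\mathcal Mf=-I_\mu(v\,\partial_\theta f)$$

preserve this property and raise the lowest weight by at least one.

Fix an integer $J$, as large as needed, and define the graded polynomials

$$\rho(\theta,t)=\sum_{i=0}^J\mathcal K^i1,\qquad X(\theta,t)=-\sum_{i=0}^J\mathcal M^iI_\mu(Z'S\rho). \tag{13}$$

Under $t\to t+\tau$, $\rho$ is unchanged and $X$ is multiplied by $\mu$. The sums telescope:

$$\rho-\mathcal K\rho=1-\mathcal K^{J+1}1,\qquad X-\mathcal MX=-(1-\mathcal M^{J+1})I_\mu(Z'S\rho).$$

Apply $\partial_t+\partial_\theta\langle\cdot\rangle$ to the first identity and $\partial_t$ to the second. The time derivative removes one factor $I$ or $I_\mu$ from the remainders, so

$$\partial_t\rho+\partial_\theta(v\rho)=O(k^{-J}),\qquad\partial_tX+v\,\partial_\theta X+Z'S\rho=O(k^{-J}). \tag{14}$$

By Eqs. (8) and (14), the time derivative of $\rho y-X$ along the orbit is $O(k^{-J})$ between breakpoints. This invariant can be written as

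$$\rho y-X=\Psi+v\rho\,(u-1),\qquad\Psi(\theta,t):=\rho\,[1+Z(\varepsilon-S)]-X. \tag{15}$$

It equals $\Psi(0,0)$ at $t=0$. At a root of Eq. (9), it equals $\mu^N\Psi(1,0)$ at $t=T$. In the absence of breakpoints we conclude that

$$\Lambda_k=\ln\Psi(0,0)-\ln\Psi(1,0)+O(k^{-J}). \tag{16}$$

#### 2. Perturbative expansion

Put $\Delta_j=Z^{(j)}(1)-Z^{(j)}(0)$, and let $M$ be the smallest $j$ with $\Delta_j\ne0$. For $g\neq0$, this is also the smallest $j$ with $F^{(j)}(1)\ne F^{(j)}(0)$. Fields with no such $j$ are treated in Sec. IV B.

Expanding the logarithm shows that $\ln\Psi$ is graded, up to $O(k^{-J})$. Monomials that contain only derivatives of order below $M$ cancel in Eq. (16). Therefore $\Lambda_k=O(k^{-L-M})$. The only surviving monomials of weight at most $L+M+1$ are $Z^{(M)}$, $Z^{(M+1)}$ and, if $L=1$, $ZZ^{(M)}$.

The linear terms are read off from Eqs. (13) and (15):

$$\Psi=1-\sum_j(-1)^jZ^{(j)}H_j(t)+\text{nonlinear terms}. \tag{17}$$

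Here $H_0=S-\varepsilon+\langle\varepsilon\rangle$ and $H_j=I_\mu^jS-I^j\varepsilon$ for $1\le j\le J$. By Eq. (4),

$$H_j(t)=\frac1T\sum_m\frac{\hat s(z_m)}{z_m^j}e^{z_mt}-\frac1T\sum_{m\ne0}\bigg[\frac{\hat s(z_m)}{z_m^j}e^{z_mt}\bigg]_{z=0}. \tag{18}$$

For $L=1$ and $j=0$ the series also represents $H_0$ at $t=0$, because the jumps of $S$ and $\varepsilon$ cancel there.

Termwise differentiation gives $\partial_zH_j(0)=O(k^{-L-j-1})$. Replacing $z$ by $2\pi ik/T$ therefore costs only $O(k^{-L-j-2})$. Define

$$\Sigma_q(\varphi)=\sum_m\frac1{(\varphi+2\pi m)^q},\qquad\zeta_q=\sum_{m\ne0}\frac1{(2\pi m)^q}. \tag{19}$$

With $q=L+j$, Eqs. (2), (7) and (18) yield

$$H_j(0)=K\,\frac{\Sigma_q(\varphi_k)-\zeta_q}{(iN)^q}-K\beta\,\frac{\Sigma_{q+1}(\varphi_k)-\zeta_{q+1}}{(iN)^{q+1}}+O(k^{-q-2}). \tag{20}$$

The linear terms contribute $\sum_j(-1)^j\Delta_jH_j(0)$ to $\Lambda_k$, and only even powers of $iN$ enter the real part. The leading order of $\lambda_k$ is thus $N^{-p}$, where $p$ is the even number among $L+M$ and $L+M+1$. The monomial $ZZ^{(M)}$ has weight greater than $p$ unless $L=1$ and $M$ is even.

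#### 3. Exponential pulses and the final formula

Let $L=1$ and $M$ be even, so that $p=M+2$. Write the terms of $\ln\Psi(\theta,0)$ that are quadratic and contain an undifferentiated $Z$ as

$$\tfrac12Q_0Z^2+\sum_{j\ge1}Q_jZZ^{(j)}.$$

At weight $p$ they contribute $-\bar Z\Delta_MQ_M$ to $\Lambda_k$, where $\bar Z=[Z(0)+Z(1)]/2$.

Each term of $Q_M$ contains two factors chosen from $\varepsilon$ and $S$, and $M$ operators $I$ or $I_\mu$. On $[0,\tau)$, Eqs. (6) and (7) give

$$\varepsilon=\frac\alpha N\Big(\frac12-\frac t\tau\Big)+O(N^{-2}),\qquad S=\frac\alpha N\frac\mu{\mu-1}+O(k^{-2}).$$

Dropping these remainders changes $Q_M$ by $O(k^{-p-1})$. After extracting the factor $(\alpha/N)^2\tau^M$, we may take $\tau=1$, $\varepsilon=\frac12-t$ and $S=\mu/(\mu-1)$ on $[0,1)$.

Now substitute $Z=Z_0+\eta e^{\kappa\theta}$. The coefficient of $Z_0\eta e^{\kappa\theta}$ in $\ln\Psi$ is the generating function $Q(\kappa)=\sum_jQ_j\kappa^j$. Modulo $Z_0^2$ and $\eta^2$, write

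$$\rho=1+\eta e^{\kappa\theta}(\rho_0+Z_0\rho_1),\qquad X=\eta e^{\kappa\theta}(X_0+Z_0X_1).$$

As formal series in $\kappa$, Eqs. (14) become

$$\begin{aligned}(\partial_t+\kappa)\rho_0&=-\kappa\varepsilon,&\qquad(\partial_t+\kappa)\rho_1&=-\kappa\varepsilon\rho_0,\\(\partial_t+\kappa)X_0&=-\kappa S,&\qquad(\partial_t+\kappa)X_1&=-\kappa\varepsilon X_0,\end{aligned}$$

with $\rho_i(1)=\rho_i(0)$ and $X_i(1)=\mu X_i(0)$. The operator $\partial_t+\kappa$ is injective on formal series with either boundary condition. We may therefore solve the equations in closed form and expand afterwards.

Put $\mu=e^\ell$, $\chi(x)=\frac12\coth(x/2)$ and $b=\chi(\kappa)-1/\kappa$. Up to multiples of $e^{-\kappa t}$, we have $\rho_0=-\varepsilon-1/\kappa$ and $X_0=-S$. Multiply the equations by $e^{\kappa t}$ and integrate over $[0,1]$. The multiples of $e^{-\kappa t}$ drop out of the right-hand sides, because $\langle\varepsilon\rangle=0$. Using

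$$\kappa\!\int_0^1\! e^{\kappa t}\varepsilon\,dt=-(e^\kappa-1)\,b,\qquad\kappa\!\int_0^1\! e^{\kappa t}\varepsilon^2dt=(e^\kappa-1)\Big(\frac14-\frac{2b}\kappa\Big),$$

we obtain

$$X_0(0)=\chi(\ell+\kappa)-\chi(\ell),\qquad X_1(0)=bX_0(0),\qquad\rho_1(0)=\frac14-\frac{3b}\kappa.$$

At $t=0$ we have $\Psi=\rho\,[1-\chi(\ell)Z]-X$. Hence

$$Q(\kappa)=\rho_1(0)-X_1(0)-\chi(\ell)\chi(\ell+\kappa)=\frac{\chi(\ell+\kappa)-\chi(\ell)-3b}{\kappa}. \tag{21}$$

The last step uses the addition formula $\chi(\kappa)[\chi(\ell+\kappa)-\chi(\ell)]=\frac14-\chi(\ell)\chi(\ell+\kappa)$.

Insert $\chi(x)=\sum_m(x+2\pi im)^{-1}$ and $\ell=i\varphi_k+\Lambda_k/N$, and restore the extracted factor. This gives

$$Q_M=-\alpha^2(iN)^{-p}\,[\Sigma_p(\varphi_k)-3\zeta_p]+O(k^{-p-1}).$$

Together with Eqs. (16), (17) and (20), this proves the main formula.

**Result 1.** *Let $F$ be smooth on $[0,1]$, with $L\ge1$ and $M<\infty$. Uniformly for $k_0\le k\le N/2$,*

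$$\lambda_k=\frac{A\,[\Sigma_p(\varphi_k)-\zeta_p]+B\,[\Sigma_p(\varphi_k)-3\zeta_p]}{N^p}+O(k^{-p-1}), \tag{22}$$

*where*

$$A=(-1)^{L+p/2}K\times\begin{cases}\Delta_M,&L+M\text{ even},\\ \beta\Delta_M+\Delta_{M+1},&L+M\text{ odd},\end{cases}$$

$$B=\begin{cases}(-1)^{p/2}\alpha^2\bar Z\Delta_M,&L=1\text{ and }M\text{ even},\\0,&\text{otherwise}.\end{cases}$$

The first profiles are

$$\Sigma_2=\frac1{4\sin^2(\varphi/2)},\quad\zeta_2=\frac1{12},\qquad\Sigma_4=\frac{2+\cos\varphi}{48\sin^4(\varphi/2)},\quad\zeta_4=\frac1{720}.$$

For $\alpha$-pulses and $M=0$, Eq. (22) reproduces the formulas of Refs. [3,5] and supplies their error term.

For $\alpha$-pulses and $F(1)=F(0)$, we use $Z'=-gF'/(F+g)$ and $Z''=-g[F''-F'^2/(F+g)]$. In the original time units, and with $\Delta f=f(1)-f(0)$,

$$\lambda_k=-\frac{g\alpha^2T_0^2}{N^4}\left[\Delta F''+\frac{2\alpha\,\Delta F'-\Delta(F'^2)}{F(0)+g/T_0}\right]\left[\frac{2+\cos\varphi_k}{48\sin^4(\varphi_k/2)}-\frac1{720}\right]+O(k^{-5}). \tag{23}$$

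This establishes the $1/N^4$ law observed in Refs. [3,6], and gives its shape and sign.

One numerical sign in Ref. [3] disagrees with Eq. (23). For $F=1.3+4w(w-1)$, with $w=(x^2+x)/2$, $g=0.4$ and $\alpha=6$, the formula gives negative exponents, whereas positive ones are reported. We have not identified the reason. We note only that a map truncated at fourth order in $\tau$ does not control exponents of size $1/N^4$.

### C. Stability of large networks

Letting $N\to\infty$ at fixed $k$ in Eq. (22) shows that the mean-field exponents are $(A+B)(2\pi k)^{-p}+O(k^{-p-1})$.

The function $\Sigma_p$ is convex on $(0,2\pi)$ and symmetric about $\pi$, so $\Sigma_p\ge\Sigma_p(\pi)=(2^p-1)\zeta_p$. Moreover, $N^{-p}\Sigma_p(\varphi_k)\ge(2\pi k)^{-p}$. Equation (22) can therefore be written as

$$\frac{N^p\lambda_k}{\Sigma_p(\varphi_k)}=A+B-(A+3B)\frac{\zeta_p}{\Sigma_p(\varphi_k)}+O(1/k).$$

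The main term is an affine function of $\zeta_p/\Sigma_p\in(0,1/(2^p-1)]$. Its values at the two ends of this interval have the signs of

$$\Gamma_0=A+B,\qquad\Gamma_\pi=(2^p-2)A+(2^p-4)B. \tag{24}$$

If both are negative, then $\lambda_k<0$ for all $k$ above a bound that does not depend on $N$. If $\Gamma_0>0$, a fixed large $k$ gives an unstable mode. If $\Gamma_\pi>0$, so does $k=\lfloor N/2\rfloor$. The remaining multipliers are controlled by Eq. (12) and Hurwitz's theorem. We have thus proved the following criterion.

**Result 2.** *Under the hypotheses of Result 1, the splay state is exponentially stable for all large $N$ if the network is mean-field stable, $\Gamma_0<0$ and $\Gamma_\pi<0$. It is unstable for all large $N$ if the network is mean-field unstable, or $\Gamma_0>0$, or $\Gamma_\pi>0$.*

If $B=0$ and $A\ne0$, mean-field stability forces $A<0$. For continuous pulses ($L\ge2$) with $A\neq0$, mean-field stability alone therefore implies the stability of every sufficiently large network.

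For exponential pulses the condition on $\Gamma_\pi$ cannot be dropped. Take $\alpha=2$ and

$$Z=\tfrac12+\eta Z_1,\qquad Z_1=7\theta-3\theta^2-2,$$

with a small fixed $\eta>0$. This is an excitatory network with a decreasing velocity field. Its mean-field equation is

$$(e^z-1)(z+1)=2\eta z\int_0^1Z_1e^{z\theta}d\theta.$$

By Rouché's theorem, the roots with $\operatorname{Re}z\ge0$ can only be $z=0$ or the single root near $i\nu=2\pi ik$, for some $k\neq0$. That root satisfies

$$z=i\nu+2\eta\,\frac{4+6/(i\nu)}{1+i\nu}+O(\eta^2k^{-2}),\qquad\operatorname{Re}z=-\frac{4\eta}{1+\nu^2}+O(\eta^2k^{-2}).$$

The network is therefore mean-field stable. On the other hand, $A=4\eta$ and $B=-8\eta$, so

$$\lambda_k=\frac{\eta}{N^2}\left[\frac53-\frac1{\sin^2(\varphi_k/2)}\right]+O(k^{-3}). \tag{25}$$

For every large $N$, a finite fraction of the modes is unstable.

## IV. GENERAL CASE

### A. Intermediate discontinuities

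Let $L\ge2$. Denote the breakpoints by $\theta_1,\dots,\theta_R$, and add the reset point $\theta_0=0$, with the convention $\theta_0^-=1$. Put $\Delta_{j,r}=Z^{(j)}(\theta_r^-)-Z^{(j)}(\theta_r^+)$, and let $M$ be the smallest $j$ for which one of these jumps is nonzero.

Let $t^{(r)}$ be the time at which the orbit passes $\theta_r$, with $t^{(0)}=0$. Write $[f]_r=f(\theta_r^-,t^{(r)})-f(\theta_r^+,t^{(r)})$. Adding up the jumps of the invariant (15) gives

$$(\mu_k^N-1)\,\Psi(1,0)=-\sum_{r=0}^R\Big\{[\Psi]_r+[v\rho]_r\,\big(u(t^{(r)})-1\big)\Big\}+O(k^{-J}).$$

The grading gives $[\Psi]_r,[v\rho]_r=O(k^{-L-M})$, and the nonlinear monomials contribute $O(k^{-2L-M})$ to these jumps. Both $u-1$ and $\Psi-1$ are $O(k^{-L})$. Hence

$$\Lambda_k=\sum_{r=0}^R\ \sum_{j=M}^{M+L-1}(-1)^j\Delta_{j,r}H_j(t^{(r)})+O(k^{-2L-M}). \tag{26}$$

Three replacements can be made within the same error.

1. We replace $z$ by $2\pi ik/T$. Cauchy's estimate on the disc gives $\partial_zH_j=O(k^{-L-j})$, and $\Lambda_k=O(k^{-L-M})$.
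2. We replace $t^{(r)}$ by $T\theta_r$, using Eq. (7) and $\dot H_j=O(k^{1-L-j})$. For $j=0$ this bound follows from Eq. (5), because $S+\dot S/\alpha_L$ is the sum (4) for a pulse of order $L-1$.
3. We replace $T$ by 1 in each term of Eq. (18), again using Eq. (7).

Now define

$$a_n=2\pi in\,\hat s(2\pi in)\int_0^1Z(\theta)e^{2\pi in\theta}d\theta. \tag{27}$$

For $n\ne0$, repeated integration by parts gives

$$a_n=\hat s(2\pi in)\sum_{r=0}^R\ \sum_{j=M}^{M+L-1}\frac{(-1)^j\Delta_{j,r}\,e^{2\pi in\theta_r}}{(2\pi in)^j}+O(|n|^{-2L-M}).$$

Summing over $n=k+mN$ and over $n=mN$, and comparing with Eq. (26), we obtain the spectrum.

**Result 3.** *For $L\ge2$ and a piecewise smooth field, uniformly for $k_0\le k\le N/2$,*

$$\lambda_k+i\omega_k=\sum_{m\in\mathbb Z}\big(a_{k+mN}-a_{mN}\big)+O(k^{-2L-M}). \tag{28}$$

The sum is the familiar splay-state eigenvalue of weakly coupled phase oscillators [10]. Result 3 shows that it governs the high modes at finite coupling as well.

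For $L=2$ and $M=0$, the real part involves the series $\sum_m\cos[(\varphi+2\pi m)\xi]/(\varphi+2\pi m)^2$ at $\xi=N\theta_r$. Its second derivative in $\xi$ is supported on the integers, so it interpolates linearly between its values $\Sigma_2\cos n\varphi$ at $\xi=n$. Write $N\theta_r=n_r+f_r$, with $n_r$ an integer and $0\le f_r<1$. Then

$$\lambda_k=-\frac K{N^2}\sum_{r=0}^R\Delta_{0,r}\left[\frac{(1-f_r)\cos n_r\varphi_k+f_r\cos(n_r+1)\varphi_k}{4\sin^2(\varphi_k/2)}-\frac1{12}+\frac{f_r(1-f_r)}2\right]+O(k^{-3}). \tag{29}$$

The cosines oscillate rapidly with $k$, which explains the bands found in Ref. [3]. Contrary to a numerical observation made there, an intermediate jump contributes at order $1/N^2$ even when $F(1)=F(0)$.

The fractional parts $f_r$ can make stability depend on the arithmetic of $N$. Take $\alpha$-pulses with $\alpha<2\pi$, a small fixed $\eta>0$, and

$$Z=\eta(5\theta+1)\ \ \text{for }\theta<\tfrac12,\qquad Z=\eta(5\theta-1)\ \ \text{for }\theta>\tfrac12.$$

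Here $\Delta_{0,0}=3\eta$, $\Delta_{0,1}=2\eta$ and $a_k=\eta[3+2(-1)^k]\hat s(2\pi ik)$. As in the previous example, the only mean-field roots that could be unstable are $z=2\pi ik+a_k+O(\eta^2k^{-4})$, $k\ne0$. Their real parts are negative, because

$$\operatorname{Re}\hat s(i\nu)=\frac{\alpha^2(\alpha^2-\nu^2)}{(\alpha^2+\nu^2)^2}.$$

So the network is mean-field stable.

For odd $N$ we have $f_1=\frac12$. The sum in Eq. (29) is then at least $\eta(\Sigma_2-\frac16)\ge\eta\Sigma_2/3$, and the argument of Sec. III C gives stability.

For even $N$ the sum equals $\eta\{[3+2(-1)^k]\Sigma_2-\frac5{12}\}$. For the largest odd $k\le N/2$ this gives

$$\lambda_k=\frac{\eta\alpha^2}{6N^2}+O(N^{-3})>0.$$

The splay state is therefore stable for all large odd $N$ and unstable for all large even $N$.

### B. Analytic fields

If $F$ is smooth and periodic, Eq. (16) gives $\Lambda_k=O(k^{-J})$ for every $J$. Suppose now that $F$, and hence $Z$, is analytic and periodic. Below, $c>0$ may change from line to line, and all strips around the real axis have widths independent of $N$.

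Let $P$ be the time-$\tau$ map of Eq. (3), with $\theta$ lifted to the real line and $\varepsilon$ taken from the splay state. Since $\varepsilon=O(1/N)$, the iterates $P^j$ with $j\le N$ are analytic in a strip, where $P^j(\xi)=\xi+j/N+O(1/N)$.

The function $f(\xi)=P^N(\xi)-\xi-1$ is bounded and periodic, and it vanishes at the $N$ points $\xi_j=P^j(0)$. Regard it as a function of $e^{2\pi i\xi}$ on an annulus. Then $\ln|f|$ is at most $\ln\sup|f|$ minus the sum of the Green's functions with poles at these zeros. Each Green's function is bounded below by a positive constant on a smaller annulus. Thus $f$ and $f'$ are $O(e^{-cN})$ on the real axis.

We use the standard average of the iterates of a circle map [11],

$$\psi(\xi)=\frac1N\sum_{j=0}^{N-1}\Big[P^j(\xi)-\frac jN\Big],\qquad\psi\circ P=\psi+\frac{1+f}N.$$

It is $O(1/N)$-close to the identity, so it is invertible in a strip. It also satisfies

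$$\psi(\xi_j)=\psi(0)+j/N,\qquad\psi'(\xi_{j+1})P'(\xi_j)=\psi'(\xi_j)+O(e^{-cN}).$$

Set $z=2\pi ik/T$. Over one interspike interval, Eq. (8) gives

$$y((j+1)\tau)=P'(\xi_j)\,y(j\tau)+e^{ij\varphi_k}h(\xi_j),$$

where $h$ is periodic, analytic and $O(1/N)$ in a strip. Multiplying by $\psi'(\xi_{j+1})$ and summing over $j$, we find

$$\psi'(0)\,[y(T)-y(0)]=\frac1N\sum_{j=0}^{N-1}e^{ij\varphi_k}U(j/N)+O(e^{-cN}).$$

Here $U(x)$ is $N(\psi'\circ P)h$ evaluated at $\psi^{-1}(\psi(0)+x)$. It is periodic, analytic and uniformly bounded in a strip. The sum selects its Fourier coefficients with index $-k$ modulo $N$, so the sum is $O(e^{-ck})$ for $k\le N/2$.

At this value of $z$ we have $y(T)-y(0)=-v(0,0)D_N(z)$. By Eq. (10) and Cauchy's estimate, $D_N'$ is close to 1 near the centre of the disc. Therefore

$$|\lambda_k+i\omega_k|\le Ce^{-ck},\qquad k_0\le k\le N/2. \tag{30}$$

We now show that these small exponents are generically nonzero. Return to the original time units, and fix the rates $\alpha_l$ and a degree $d\ge2$. Let $\mathcal U$ be the convex open set of pairs $(F,g)$ in which $g<1$ and $F$ is a positive trigonometric polynomial of degree at most $d$.

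The function $\operatorname{Im}\hat s(i\nu)$ has finitely many real zeros. Choose $a>0$ so that none of them is of the form $2\pi ka$ with $k\ge1$. Exhaust $\mathcal U$ by countably many convex open sets $\mathcal V$ that have compact closure in $\mathcal U$ and contain the point $(F\equiv a,\ g=0)$.

The estimates of Secs. II A and III A are uniform on $\mathcal V$. For $N\ge N_0(\mathcal V)$, the implicit function theorem therefore shows that the splay state and its Jacobian depend analytically on $(F,g)\in\mathcal V$. So does

$$\mathcal R=\prod_{i,j}(1-\mu_i\mu_j),$$

where $i$ and $j$ run over all multipliers. The Jacobian is real, so $\mathcal R$ vanishes whenever a multiplier lies on the unit circle. The zero set of a nonzero analytic function has measure zero. It is therefore enough to find, for each $N$, one point of $\mathcal V$ with $\mathcal R\ne0$.

At $g=0$ the multipliers are $e^{-\alpha_l\tau}$ and the simple values $e^{i\varphi_k}$, $1\le k<N$. For small $g$, the only factors of $\mathcal R$ that can vanish are $1-\mu_k\mu_{N-k}=1-|\mu_k|^2$.

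At fixed $N$ and to first order in $g$, Eq. (8) gives $\Lambda_k=\int Z'(\varepsilon-S)\,dt=\sum_m(a_{k+mN}-a_{mN})$. For an even field $F$ it follows that

$$\operatorname{Re}\Lambda_k=g\sum_m\big(\gamma_{k+mN}W_{k+mN}-\gamma_{mN}W_{mN}\big)+O(g^2), \tag{31}$$

where

$$\gamma_n=-2\pi n\operatorname{Im}\hat s(2\pi in/T_0),\qquad W_n=\int_0^1\frac{e^{-2\pi in\theta}}{T_0F}\,d\theta,$$

and $T_0$ and $\theta$ are computed at $g=0$. Both sequences are real and even, and $\gamma_n$ is bounded.

Take $F=a(1-6\eta\cos2\pi x+4\eta^2\cos4\pi x)$, and put $w=\eta e^{2\pi ix}$ and $\Omega=\eta e^{2\pi i\theta}$. Then

$$\frac Fa=(1-w)(1-2w)-\frac{3\eta^2}w+\frac{2\eta^4}{w^2},\qquad\ln\frac\Omega w=\int_\eta^w\Big(\frac1{T_0F}-1\Big)\frac{dw}w,$$

$$W_n=\frac{\eta^n}{2\pi i}\oint\frac{d\Omega}{T_0F\,\Omega^{n+1}}.$$

Move the contour from $|w|=\eta$ to a small fixed circle. No zero of $F$ is crossed. As $\eta\to0$ we have $aT_0=1+O(\eta^2)$, and on that circle

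$$\Omega\to\frac{w(1-w)}{(1-2w)^2},\qquad\frac1{T_0F}\to\frac1{(1-w)(1-2w)}=\frac{2(1+4\Omega)}{1+\sqrt{1+4\Omega}}.$$

For $n\ge1$ we conclude that $|W_n|\le(C\eta)^n$ and

$$\eta^{-n}W_n\to(-1)^n(C_n-4C_{n-1}),$$

where $C_n$ are the Catalan numbers. This limit is nonzero, because $C_n/C_{n-1}=(4n-2)/(n+1)<4$.

For $1\le k\le N/2$ and small $\eta$, the sum in Eq. (31) is therefore dominated by $\gamma_kW_k$, which appears twice if $k=N/2$. This term is nonzero by the choice of $a$. Taking first $\eta$ and then $g\neq0$ small gives $\mathcal R\ne0$. A countable union over $N$ and $\mathcal V$ completes the proof.

**Result 4.** *For every analytic periodic field and every $L\ge1$, the exponents obey the bound (30). For each $d\ge2$ and Lebesgue-almost every $(F,g)\in\mathcal U$, no multiplier of the event-driven map lies on the unit circle once $N$ is large.*

This answers the question of Ref. [3] for generic fields with several harmonics. Their exponents are exponentially small, which accounts for the numerical zeros, but they are not zero.

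## V. CONCLUSIONS AND OPEN PROBLEMS

To leading order, the high modes of the splay state are fixed by the pulse shape and by the behaviour of the velocity field at its singular points. Equation (22) gives their exponents for all $L\ge1$ and all finite $M$, and Eq. (28) includes intermediate singularities. The errors are small for all modes beyond a fixed index, so these formulas and the mean-field equation together account for every mode that can become unstable.

The agreement between finite networks and mean-field theory seen in Ref. [6] is thus proved for continuous pulses and smooth fields with $A\ne0$, provided no mean-field mode is marginal. The examples of Secs. III C and IV A show that neither the continuity of the pulses nor the smoothness of the field can be dropped.

Several questions remain. When $\Gamma_0$ or $\Gamma_\pi$ vanishes, further terms of Eq. (16) are needed. We have not treated $\delta$-pulses, or exponential pulses combined with an intermediate jump. For analytic fields we have determined neither the sharp rate $c$ nor the signs of the SW exponents, and Result 4 leaves open whether exceptional fields with several harmonics are exactly neutral. Finally, we do not know which states the network approaches when the splay state is mean-field stable but unstable at finite $N$.
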